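\documentclass[twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entanglement thresholds for teleportation with arbitrarily many copies of a lossy channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Teleportation of a $d$-level system is nonclassical when its average fidelity exceeds $2/(d+1)$.
Roa \emph{et al.} found concurrence thresholds that an $X$-state must exceed for particular protocols to be nonclassical, but a better protocol removes them.
We show that, when the receiver's qubit can be lost, there are thresholds that no protocol with one-way communication removes.
They hold for any number of copies and any $d$, even if the sender may postselect, although the states involved are distillable.
The proof uses a reflection-positive extension of the shared state.
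We find that an entangled two-qubit state has a loss threshold if and only if its kernel contains no product vector, and we determine the critical ratio of lost to received qubits within a factor $32$ for every such state.
For two large classes of $X$-states we give closed-form concurrence thresholds and reduce the factor to $6$.
For partially dephased $X$-states the factor tends to $1$ as one of the two noise populations tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

Teleportation transfers an unknown state by means of a shared entangled state, which we call the quantum channel, and a classical message from the sender to the receiver \cite{Bennett}.
A real channel suffers from two kinds of imperfection.
Noise turns the intended Bell state into a mixed state, often an $X$-state, and loss may leave the receiver with no particle at all.
One therefore wants to know which channels still give an average fidelity above the classical value, which is $2/3$ for a qubit \cite{Popescu} and $2/(d+1)$ in dimension $d$ \cite{HHH99}.

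Roa, G\'omez, Mu\~noz, and Rai studied this question for $X$-states \cite{Roa}.
For the standard protocol, with or without a particular filter at the receiver, they showed that the concurrence has to exceed a threshold fixed by the populations.
Those thresholds depend on the protocol, since Verstraete and Verschelde had proved that every entangled two-qubit state beats $2/3$ after suitable one-way processing \cite{VV}.
Later work bounded the trade-off between fidelity and success probability \cite{Rozpedek} and activated teleportation by local filters in higher dimensions \cite{Li}.
When both parties may filter, a state becomes useful with $n$ copies exactly when it is $n$-copy distillable \cite{Tabia}.

For the usual one-way setting, Chitambar and Leditzky characterized the useful states through the reduction criterion \cite{CL}.
Their condition involves all operations of the receiver, so for many copies it is an optimization of unbounded size.
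To our knowledge, the only states known to remain at the classical value for every number of copies are the undistillable ones \cite{HHH99}.
Related limitations have recently been found for other tasks.
A distillable state can fail to increase any classical capacity \cite{NotAll}, and there are criteria for zero quantum capacity beyond positivity of the partial transpose \cite{ZW,GPPT}, the second of which bounds the fidelity of all codes.
Zero capacity alone does not force the fidelity down to the classical value, as Sec.~\ref{sec3} illustrates.

In this paper we show that noise and loss together produce thresholds that hold for every one-way protocol, every number of copies, and every input dimension.
Thus even distillable entanglement is not sufficient for nonclassical teleportation.
We identify all two-qubit states that have such a threshold and locate it within an absolute constant.
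In Sec.~\ref{sec2} we define the protocols and their average fidelity.
In Sec.~\ref{sec3} we treat pure channels, and the mixed ones that behave like them.
In Sec.~\ref{sec4} we derive a single-copy condition that bounds the fidelity for any number of copies.
In Sec.~\ref{sec5} we obtain the thresholds for arbitrary two-qubit states and for $X$-states.
The last section collects the results.

\section{Average fidelity} \label{sec2}

Alice holds an unknown state $\psi=|\psi\rangle\langle\psi|$ of a system $a$ of dimension $d\geq2$, and she shares with Bob $n$ copies of a state $\rho$ of a finite-dimensional system $AB$.
In the most general one-way protocol she measures $aA^{n}$ and sends the outcome $k$.
Bob then applies a completely positive trace-preserving map $\mathcal{D}_k$ from $B^{n}$ to a $d$-level system $b$.
We also allow Alice to abort, so her measurement operators $M_k\geq0$ need only satisfy $\sum_kM_k\leq I$.
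Bob has to deliver a state in every run that she accepts.

Let $\tau_k=(\mathrm{id}\otimes\mathcal{D}_k)(\rho^{\otimes n})$.
For uniformly distributed inputs, the average fidelity of the accepted runs is
\begin{align}
f&=\frac{\sum_k\int d\psi\,\Tr[M_k(\psi_a\otimes\psi_b)\tau_k]}
{\sum_k\int d\psi\,\Tr[M_k(\rho_A^{\otimes n}\otimes\psi_a)]}\nonumber\\
&=\frac{1}{d+1}\left(1+\frac{\sum_k\Tr(M_k\tau_k)}{\sum_k\Tr[M_k(\rho_A^{\otimes n}\otimes I)]}\right). \label{f}
\end{align}
In the second line we identified $a$ with $b$ and used $\int d\psi\,\psi\otimes\psi=(I+F)/[d(d+1)]$, where $F$ is the swap.
Hence $f\leq2/(d+1)$ whenever all the $\tau_k$ satisfy the reduction criterion \cite{HH99},
\begin{equation}
\tau\leq(\Tr_b\tau)\otimes I. \label{red}
\end{equation}
This is the argument of Ref.~\cite{CL}, with the abort outcome added.
Conversely, Theorem~4 of Ref.~\cite{CL} states that if some map $\mathcal{D}$ yields a $\tau$ violating (\ref{red}), then a one-way protocol that never aborts has $f>2/(d+1)$.
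We call $\rho$ \emph{useless} if (\ref{red}) holds for all $n$, $d$, and $\mathcal{D}$, and \emph{useful} otherwise.

Suppose now that Bob's particle arrives only with probability $\eta>0$.
The channel becomes
\begin{equation}
\rho^{(\eta)}=\eta\rho+(1-\eta)\rho_A\otimes e, \label{lossy}
\end{equation}
where the vacuum $e=|e\rangle\langle e|$ is orthogonal to the states of the particle.
We measure the loss by the ratio
\[
\ell=\frac{1-\eta}{\eta}.
\]
Bob can add loss by himself.
Therefore there is a value $\ell_\infty(\rho)\in[0,\infty]$ such that $\rho^{(\eta)}$ is useful for $\ell<\ell_\infty$ and useless for $\ell>\ell_\infty$.

If $\rho$ is an entangled two-qubit state, then $\rho^{(\eta)}$ is distillable for every $\eta>0$.
Indeed, Bob can report which qubits arrived, and every entangled two-qubit state is distillable \cite{HHH97}.
With two-way communication, many copies thus give a fidelity arbitrarily close to $1$ at any loss.

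\section{Tolerating loss in a process with a pure channel} \label{sec3}

Let $\rho$ be a two-qubit state, with matrix elements $\rho_{ij}$ in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$.
A simple strategy for Bob is to use one copy and to replace the vacuum by a fixed pure state $\chi$.
This leaves the two-qubit state
\begin{equation}
\tau=\eta\,(\rho+\ell\,\rho_A\otimes\chi). \label{replace}
\end{equation}
For two qubits, separability, positivity of the partial transpose $\tau^{\Gamma}$, and condition (\ref{red}) are equivalent \cite{PPT,HH99}.
So one copy gives $f>2/3$, without aborting, as soon as $\tau^{\Gamma}$ has a negative eigenvalue.

Take the pure channel $\alpha|00\rangle+\beta|11\rangle$ with $\alpha\beta\neq0$, and $\chi=|0\rangle\langle0|$.
Then
\begin{equation}
\langle01|\tau^{\Gamma}|01\rangle=0,\qquad
\langle01|\tau^{\Gamma}|10\rangle=\eta\rho_{14}\neq0, \label{pure}
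\end{equation}
so $\tau^{\Gamma}$ is not positive.
A pure entangled channel is therefore useful at any loss, although the quantum capacity of the erasure vanishes for $\eta\leq1/2$ \cite{BDS}.

The same happens for any entangled $\rho$ whose kernel contains a product vector.
Choose local bases in which this vector is $|01\rangle$, so that the second row and column of $\rho$ vanish.
If $\rho_{14}$ were zero, transposing $B$ would only conjugate $\rho_{34}$ and $\rho_{43}$.
A phase on $|11\rangle$ undoes this change, so $\rho^{\Gamma}$ would be positive and $\rho$ separable.
Hence $\rho_{14}\neq0$ and (\ref{pure}) applies again.
We conclude that \emph{$\ell_\infty=\infty$ for every entangled two-qubit state with a product vector in its kernel}.
This includes all entangled states of rank one or two, because every two-dimensional subspace contains a product vector.

\section{Bounding the fidelity for any number of copies} \label{sec4}

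In this section $A$ and $B$ have arbitrary finite dimensions.
Let $B'$ be a copy of $B$, and let $\omega$ be a state of $ABB'$ whose marginals on $AB$ and $AB'$ both equal $\rho$.
We say that this extension is \emph{reflection positive} if
\begin{equation}
K(Z)=\Tr\big[\omega\,Z_{AB}^{\dagger}Z_{AB'}\big]\geq0 \label{RP}
\end{equation}
for every operator $Z$ on $AB$.
Here $Z_{AB'}$ is the same operator acting on $AB'$.
The name is borrowed from field theory \cite{OS}.
Extensions with additional positivity constraints are the basis of the separability tests of Ref.~\cite{DPS}, and a condition like (\ref{RP}), without the system $A$, appears for symmetric states in Ref.~\cite{TG}.

Three operations preserve the existence of such an extension.
The first is mixing, since (\ref{RP}) is linear in $\omega$.
The second is the tensor product.
For operator bases $\{a_i\}$ of $A$ and $\{O_\mu\}$ of $B$, condition (\ref{RP}) says that the matrix
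\[
K_{i\mu,j\nu}=\Tr\big[\omega\,(a_i^{\dagger}a_j\otimes O_\mu^{\dagger}\otimes O_\nu)\big]
\]
is positive semidefinite, and the matrix of $\omega_1\otimes\omega_2$ is the Kronecker product of those of $\omega_1$ and $\omega_2$.
The third is any map $\mathcal{D}$ of Bob.
Applying $\mathcal{D}$ to both $B$ and $B'$ gives an extension of $(\mathrm{id}\otimes\mathcal{D})(\rho)$, because $\mathcal{D}$ preserves the trace.
Its quadratic form is $K[(\mathrm{id}\otimes\mathcal{D}^{\dagger})(Z)]\geq0$.

We also note that
\begin{equation}
K(Z)=\sum_mK\big[(|0\rangle\langle m|\otimes I)Z\big]. \label{rows}
\end{equation}
Thus (\ref{RP}) remains valid when $Z$ maps $A$ into a space of another dimension.

Now let $\tau$ be a state of $Ab$ with a reflection-positive extension $\omega$ on $Abb'$.
Fix any vector $|\varphi\rangle=\sum_{j=1}^{d}|\varphi_j\rangle_A|j\rangle_b$, and define $L=\sum_j|j\rangle\langle\varphi_j|$, which maps $A$ to a $d$-level system $\tilde A$.
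With $|\Omega\rangle=\sum_j|jj\rangle$, introduce two maps from $\mathbb{C}^d$ to $\tilde Abb'$,
\[
T|v\rangle=|\Omega\rangle_{\tilde Ab}|v\rangle_{b'},\qquad
T'|v\rangle=|\Omega\rangle_{\tilde Ab'}|v\rangle_{b}.
\]
The operators $W=TT^{\dagger}$ and $W'=T'T'^{\dagger}$ are $|\Omega\rangle\langle\Omega|$ acting on $\tilde Ab$ and on $\tilde Ab'$.
Since $T^{\dagger}T'=I$, we have
\begin{equation}
W+W'-WW'-W'W=(T-T')(T-T')^{\dagger}\geq0, \label{mono}
\end{equation}
which is a form of the monogamy of singlets \cite{KKR}.

Insert $Z=(|\Omega\rangle\langle\Omega|-I)(L\otimes I)$ in (\ref{RP}) and write $\tilde\omega=L\omega L^{\dagger}$.
As $K(Z)$ is real, only the Hermitian part of $(W-I)(W'-I)$ contributes, and (\ref{mono}) gives
\begin{align*}
0&\leq\Tr\tilde\omega\Big[\tfrac12(WW'+W'W)-W-W'+I\Big]\\
&\leq\Tr\tilde\omega\Big[I-\tfrac12(W+W')\Big]\\
&=\langle\varphi|(\tau_A\otimes I-\tau)|\varphi\rangle .
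\end{align*}
So $\tau$ satisfies (\ref{red}).
If $\rho$ has a reflection-positive extension, then so does every $(\mathrm{id}\otimes\mathcal{D})(\rho^{\otimes n})$.
Therefore, \emph{every state with a reflection-positive extension is useless}.

Next we construct such an extension for the lossy channel (\ref{lossy}).
Let $P_x$ be finitely many nonzero positive product operators, and suppose that
\begin{equation}
\rho=\sum_xy_xP_x\;\geq\;\sigma=\sum_xm_xP_x, \label{pseudo}
\end{equation}
with $m_x>0$ and $y_x$ real.
The first sum is a pseudomixture \cite{STV}, whose weights may be negative, and $\sigma$ is a separable part of $\rho$ \cite{LS}.
Write $P_x=\alpha_x\otimes\beta_x$ with $\Tr\beta_x=1$, and set $G=\sum_x(y_x^2/m_x)\alpha_x$.
We assume that $\eta G\leq\rho_A$ or, equivalently,
\begin{equation}
\Tr_BE\leq\ell\rho_A,\qquad E=\sum_x\Big(\frac{y_x^2}{m_x}-y_x\Big)P_x. \label{cond}
\end{equation}

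The extension sends the part $\rho-\sigma$ to one receiver only, and the separable part to both:
\begin{align}
\omega={}&\eta(\rho-\sigma)_{AB}\otimes e_{B'}+\eta(\rho-\sigma)_{AB'}\otimes e_B\nonumber\\
&+\eta\sum_xm_x\,\alpha_x\otimes\beta_x\otimes\beta_x\nonumber\\
&+\big[(1-2\eta)\rho_A+\eta\sigma_A\big]\otimes e_B\otimes e_{B'}. \label{omega}
\end{align}
Both of its marginals equal $\rho^{(\eta)}$.
It is positive, because the operator in square brackets is at least
\[
\eta(G-2\rho_A+\sigma_A)=\eta\sum_x\frac{(y_x-m_x)^2}{m_x}\,\alpha_x\geq0 .
\]

To check (\ref{RP}), note that $\omega$ has no coherence between the vacuum and the particle in either $B$ or $B'$.
The corresponding off-diagonal blocks of $Z$ do not contribute.
We may thus write $Z=Z_e\otimes I+Y$, where $Z_e$ acts on $A$ and $Y$ is supported on the subspace in which the particle is present.
With $Y_x=\Tr_B[Y(I\otimes\beta_x)]$ we find
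\begin{align*}
K(Z)={}&\Tr(\rho_AZ_e^{\dagger}Z_e)+\eta\sum_xm_x\Tr(\alpha_xY_x^{\dagger}Y_x)\\
&+\eta\sum_xy_x\Tr\big[\alpha_x(Z_e^{\dagger}Y_x+Y_x^{\dagger}Z_e)\big].
\end{align*}
Completing the squares with $\tilde Y_x=Y_x+(y_x/m_x)Z_e$ gives
\begin{align*}
K(Z)={}&\Tr\big[(\rho_A-\eta G)Z_e^{\dagger}Z_e\big]\\
&+\eta\sum_xm_x\Tr(\alpha_x\tilde Y_x^{\dagger}\tilde Y_x)\geq0 .
\end{align*}
Hence \emph{$\rho^{(\eta)}$ has a reflection-positive extension, and is useless, whenever (\ref{pseudo}) and (\ref{cond}) hold}.

Product projectors span the Hermitian operators.
If $\rho$ has full rank, (\ref{pseudo}) can therefore be met by taking the $m_x$ small, and (\ref{cond}) then holds for large $\ell$.
So \emph{every state of full rank, in any dimension, has a finite $\ell_\infty$}, however close it is to a maximally entangled state.

The criterion also applies to some channels without loss.
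For two $N$-level systems consider, up to normalization,
\begin{align*}
\omega={}&(4N+7)I-(2N+5)(F_{AB}+F_{AB'})\\
&+(N+1)(F_{BB'}+J+J^{\dagger}),
\end{align*}
where $J$ permutes the three systems cyclically.
Its eigenvalue is $3N$ on the symmetric subspace and $9N+18$ on the antisymmetric one.
On the remaining subspace $F_{AB}+F_{AB'}=-F_{BB'}$ and $J+J^{\dagger}=-I$, which gives the eigenvalues $6N+12$ and $0$.
Both marginals are $(2N-1)(N+2)(2I-F)$.

By (\ref{rows}) it suffices to test $Z=\sum Z_{ipq}|0\rangle\langle i|\otimes|p\rangle\langle q|$.
Put $\xi_i=\sum_pZ_{ipp}$, $\zeta_i=\sum_pZ_{ppi}$, and $S_{ipq}=Z_{ipq}+Z_{qpi}$.
The three terms of $\omega$ give
\begin{align*}
K(Z)={}&(4N+7)\|\xi\|^2-2(2N+5)\,\mathrm{Re}\langle\xi|\zeta\rangle\\
&+(N+1)\big(\|\zeta\|^2+\tfrac12\|S\|^2\big).
\end{align*}
Let $w=\xi+\zeta$.
The Cauchy--Schwarz inequality for $S$ and the tensor $w_i\delta_{pq}+w_q\delta_{pi}$ yields $(N+1)\|S\|^2\geq2\|w\|^2$.
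Hence $K(Z)\geq(N+2)\|2\xi-\zeta\|^2\geq0$.
Mixing with the maximally mixed state, we see that \emph{the Werner states proportional to $I-\lambda F$ with $0\leq\lambda\leq1/2$ are useless in every dimension}.
This covers the whole range $1/N<\lambda\leq1/2$ conjectured to be bound entangled in Refs.~\cite{NPT}, without relying on that conjecture.

\section{Thresholds in a scheme with a noisy channel} \label{sec5}

Let $\rho$ now be an entangled two-qubit state with no product vector in its kernel.
We first recall its normal form under local filters \cite{normal}.
By compactness there is a $\delta>0$ with $\Tr[\rho(P\otimes P')]\geq\delta\Tr P\Tr P'$ for all $P,P'\geq0$.
The left side therefore attains its minimum over $\det P=\det P'=1$.
At the minimum, the state filtered by $\sqrt{P}\otimes\sqrt{P'}$ has both marginals proportional to $I$, so it is Bell diagonal up to local unitaries.
Thus
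\begin{equation}
\rho=(U\otimes V)\,\varrho\,(U\otimes V)^{\dagger},\qquad
\varrho=\sum_{i=0}^{3}p_i\Phi_i, \label{nf}
\end{equation}
with $U$ and $V$ invertible and $\sum_ip_i=1$.
Here $\Phi_0,\Phi_1$ project onto $|00\rangle\pm|11\rangle$, and $\Phi_2,\Phi_3$ onto $|01\rangle\pm|10\rangle$.
Local unitaries permute the Bell states arbitrarily.
For the moment we only use this to arrange $p_0>1/2$ and $p_2\geq p_3$.
Define
\begin{equation}
c=2p_0-1,\quad \epsilon=p_2+p_3,\quad \kappa=\frac{c(c+2\epsilon)}{2\epsilon}. \label{kappa}
\end{equation}
The rank is at least three, so $0<\epsilon<1/2$.

Bob's filter enters through the operators
\[
Q=V^{\dagger}V,\qquad R=\Tr_B[\varrho(I\otimes Q)],
\]
in terms of which $\rho_A=URU^{\dagger}$.
By rescaling $U$ and $V$ we set $\Tr Q=2$, so that $\Tr R=1$.
Since $\varrho$ is invariant under $\sigma_x\otimes\sigma_x$, we may also take $Q_{00}\geq Q_{11}$.
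The elements of $R$ are
\begin{align}
R_{00}&=\tfrac12\big[(1-\epsilon)Q_{00}+\epsilon Q_{11}\big],\nonumber\\
R_{11}&=\tfrac12\big[\epsilon Q_{00}+(1-\epsilon)Q_{11}\big],\label{R}\\
R_{01}&=\tfrac12\big[(c+\epsilon)Q_{10}+(p_2-p_3)Q_{01}\big].\nonumber
\end{align}
In particular $Q_{00}\geq1$ and $R_{00}\geq1/2\geq R_{11}$.

We begin with a condition for uselessness.
Each operator $\Pi_{ij}=\Phi_i+\Phi_j$ with $i\neq j$ projects onto an eigenspace of some $\sigma_\nu\otimes\sigma_\nu$, and is therefore a sum of two product projectors.
Let $(i,j,k)$ be an ordering of $(1,2,3)$ with $p_i\geq p_j>0$, and write $q=p_j$.
Then
\[
\varrho=\Big(p_i+\frac c2\Big)\Pi_{0i}+\Big(q+\frac c2\Big)\Pi_{0j}-\frac c2\Pi_{ij}+p_k\Pi_{0k}.
\]
As the separable part we take
\[
\sigma=(p_i-s)\Pi_{0i}+(q-s)\Pi_{0j}+s\Pi_{ij}+p_k\Pi_{0k},
\]
with $s=qc/[2(q+c)]$.
The last term of each sum is omitted if $p_k=0$.
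Setting $\Delta=s+c/2$, we have
\[
\varrho-\sigma=2\Delta\Phi_0\geq0,\qquad
\frac{\Delta}{q-s}=\frac cq,\qquad \frac{\Delta}{s}=2+\frac cq .
\]
Since $y^2/m-y=(y-m)^2/m+(y-m)$, the operator $E$ for this decomposition is
\begin{align*}
E&=\Delta^2\Big(\frac{\Pi_{0i}}{p_i-s}+\frac{\Pi_{0j}}{q-s}+\frac{\Pi_{ij}}{s}\Big)+2\Delta\Phi_0\\
&\leq\Delta\Big[\frac cq(\Pi_{0i}+\Pi_{0j}+\Pi_{ij})+2\Pi_{ij}+2\Phi_0\Big]\\
&=\frac{c(c+2q)}{q}\,(I-\Phi_k).
\end{align*}
Conjugation by $U\otimes V$ turns this into a decomposition (\ref{pseudo}) of $\rho$.
By (\ref{cond}), $\rho^{(\eta)}$ has a reflection-positive extension if
\begin{equation}
\frac{c(c+2q)}{q}\,\Tr_B\big[(I-\Phi_k)(I\otimes Q)\big]\leq\ell R. \label{useless}
\end{equation}
The prefactor is at most $4\kappa$ when $q\geq\epsilon/2$, and it equals $2\kappa$ when $q=\epsilon$.

For a condition in the opposite direction, we use (\ref{replace}) with $\chi=V|0\rangle\langle0|V^{\dagger}/Q_{00}$.
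Up to invertible local filters, the resulting state is $\varrho+\ell R\otimes|0\rangle\langle0|/Q_{00}$.
Let $|u\rangle=|1\rangle-\gamma|0\rangle$, with $\gamma$ complex.
On the vectors $|0\rangle|1\rangle$ and $|u\rangle|0\rangle$, the partial transpose has the diagonal elements
\[
\frac{\epsilon}{2},\qquad
\frac{\epsilon+(1-\epsilon)|\gamma|^2}{2}+\ell\,\frac{\langle u|R|u\rangle}{Q_{00}},
\]
and the off-diagonal element $(c+\epsilon)/2$.
The determinant is negative, and one copy gives $f>2/3$, if
\begin{equation}
\ell\,\frac{\langle u|R|u\rangle}{Q_{00}}<\kappa-\frac{(1-\epsilon)|\gamma|^2}{2}. \label{useful}
\end{equation}

To compare (\ref{useless}) with (\ref{useful}), choose the normal form with $p_1\geq p_2\geq p_3$, and define
\begin{equation}
\ell_0=\frac{\kappa}{4\det R}. \label{l0}
\end{equation}
In (\ref{useless}) take $q=p_2\geq\epsilon/2$.
The partial trace there is at most $2I$, and $R\geq(\det R)I$ because $\Tr R=1$.
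Thus (\ref{useless}) holds for $\ell\geq8\kappa/\det R=32\ell_0$.

The ordering also gives $\epsilon\leq(1-c)/3$ and $t\equiv c+2p_2\leq(1+c)/2$.
From (\ref{R}) we have $|R_{01}|\leq t|Q_{01}|/2$ and $4R_{00}R_{11}\geq Q_{00}Q_{11}$, so that
\[
|R_{01}|^2\leq t^2R_{00}R_{11}.
\]
If $c\leq2/5$, then $t^2<1/2$, and we take $\gamma=0$.
In this case $\langle u|R|u\rangle=R_{11}\leq2\det R/R_{00}$.
If $c>2/5$, then $2\epsilon<c$, and we take $\gamma=R_{01}/R_{00}$.
In this case $\langle u|R|u\rangle=\det R/R_{00}$ and $|\gamma|^2\leq t^2\leq c+2\epsilon\leq\kappa$.
In both cases (\ref{useful}) holds for $\ell<\kappa Q_{00}R_{00}/(2\det R)$, and this bound is at least $\ell_0$.

We have thus shown that, \emph{for every entangled two-qubit state with no product vector in its kernel,}
\begin{equation}
\ell_0\leq\ell_\infty\leq32\,\ell_0. \label{main}
\end{equation}
\emph{For $\ell<\ell_0$ a single copy beats $2/3$, whereas for $\ell\geq32\ell_0$ no number of copies beats $2/(d+1)$ in any dimension.}
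Together with Sec.~\ref{sec3}, this covers all entangled two-qubit channels.

Let us now turn to the channels of Ref.~\cite{Roa}.
These are the $X$-states, whose only coherences are $\rho_{14}=\rho_{41}\geq0$ and $\rho_{23}=\rho_{32}\geq0$.
We write
\[
g=\sqrt{\rho_{22}\rho_{33}},\qquad h=\sqrt{\rho_{11}\rho_{44}},
\]
and take the concurrence \cite{Wootters} to be $C=2(\rho_{14}-g)>0$.
If $g=0$ there is no threshold, by Sec.~\ref{sec3}, so we assume $g>0$.
After flipping both qubits if necessary,
\[
r=\sqrt{\frac{\rho_{22}\rho_{44}}{\rho_{11}\rho_{33}}}\leq1 .
\]

Such a state has the form (\ref{nf}) with diagonal $U$ and $V$, where $Q_{11}/Q_{00}=r$ and
\[
p_{0,1}=\frac{h\pm\rho_{14}}{2(g+h)},\qquad p_{2,3}=\frac{g\pm\rho_{23}}{2(g+h)}.
\]
Here $\epsilon=g/(g+h)>0$.
Conditions (\ref{useless}) and (\ref{useful}) apply, since they did not use the ordering of $p_1$ and $p_2$.
With $\gamma=0$, condition (\ref{useful}) becomes $\ell<\ell_X$, where
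\begin{equation}
\ell_X=\frac{\kappa Q_{00}}{R_{11}}=\frac{\rho_{14}^2-\rho_{22}\rho_{33}}{\rho_{22}(\rho_{33}+\rho_{44})}. \label{lX}
\end{equation}

Suppose that $\rho_{23}=0$, as for a Bell state $\Phi_0$ exposed to local thermal relaxation, dephasing, and depolarization.
Alternatively, suppose that there is enough dephasing to make $h-\rho_{14}\geq g$.
In either case two of $p_1,p_2,p_3$ are at least $\epsilon/2$, so we can take $q\geq\epsilon/2$.
The partial trace in (\ref{useless}) is now diagonal, with elements $Q_{00}+Q_{11}/2$ and $Q_{00}/2+Q_{11}$ in some order.
It is at most $\frac32Q_{00}I$, while $R\geq R_{11}I$.
Hence (\ref{useless}) holds for $\ell\geq6\ell_X$, and
\begin{equation}
\ell_X\leq\ell_\infty\leq6\,\ell_X. \label{six}
\end{equation}

To express this as a threshold for the concurrence, we solve $\ell=\ell_X$ for $C$ and obtain
\begin{equation}
C_{th}(\ell)=2\sqrt{g^2+\ell\rho_{22}(\rho_{33}+\rho_{44})}-2g. \label{Cth}
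\end{equation}
\emph{For these $X$-states, one copy gives $f>2/3$ if $C>C_{th}(\ell)$, and no one-way protocol with any number of copies exceeds the classical value if $C\leq C_{th}(\ell/6)$.}
At $\ell=0$ both values vanish, in agreement with Ref.~\cite{VV}.
For every $\ell>0$ both are strictly positive.

The gap is smaller when $h-\rho_{14}\geq2g$, that is, when $p_1\geq\epsilon$.
The state $\rho$ is a mixture of the two $X$-states obtained by replacing $\rho_{23}$ with $\pm g$.
These have the same $U$, $V$, and $R$ as $\rho$, and the Bell weights $(p_0,p_1,\epsilon,0)$ and $(p_0,p_1,0,\epsilon)$.
For them we take $q=\epsilon$, with $k=3$ and $k=2$ respectively.
In both cases (\ref{useless}) reads
\[
\kappa Q_{00}(2+r)\leq\ell R_{00},\qquad
\kappa Q_{00}(1+2r)\leq\ell R_{11}.
\]
The second inequality implies the first, because
\[
(1+2r)R_{00}-(2+r)R_{11}=\tfrac12Q_{00}(1-3\epsilon)(1-r^2)
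\]
and $2\epsilon\leq p_1+\epsilon<1/2$.
Mixing the two extensions, we arrive at
\begin{equation}
\ell_X\leq\ell_\infty\leq(1+2r)\,\ell_X. \label{sharp}
\end{equation}
Now let $\rho_{22}\to0$ while $\rho_{33}$, $\rho_{14}$, and $h-\rho_{14}$ stay bounded away from zero, as for a dephased channel in contact with an increasingly cold reservoir.
Then $h-\rho_{14}\geq2g$ eventually holds and $r\to0$.
\emph{In this limit $\ell_\infty/\ell_X\to1$, so the single-copy formula (\ref{lX}) is asymptotically exact for arbitrarily many copies.}

As an example of (\ref{six}), a depolarized Bell state has $\rho_{23}=0$ and $\ell_X=C(2+C)/(1-C)$.
If its overlap with the Bell state is $0.99$, then $C=0.98$ and $\ell_X=146.02$.
One copy beats $2/3$ when $0.7\%$ of the qubits arrive.
When $0.11\%$ arrive, no number of copies does.

\section{Conclusion} \label{sec6}

We have shown that a channel with a reflection-positive extension cannot teleport better than a classical scheme with one-way communication.
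The bound is exactly the classical value $2/(d+1)$.
It holds for every number of copies and every input dimension, and it allows postselection by the sender.
The class of such channels contains distillable states.

This turns the observation of Ref.~\cite{Roa}, that entanglement is necessary but not sufficient, into a statement about the channel that does not depend on the one-way protocol.
For qubits both noise and loss are needed, since neither a lossless mixed channel nor a lossy pure channel has a threshold.
A threshold exists precisely when the kernel of the entangled state contains no product vector.
Equation (\ref{main}) locates it for all such states, and Eqs.~(\ref{six})--(\ref{sharp}) do so more accurately for $X$-states.
Below the threshold, some selection by the receiver, like the filtering in Ref.~\cite{Roa}, or a message from the receiver, becomes indispensable.

We have not determined the exact value of a finite $\ell_\infty$ outside the limit described after (\ref{sharp}).
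In particular, we do not know whether several copies of a two-qubit channel ever tolerate more loss than one copy.
The relation between reflection-positive extensions and the zero-capacity criteria of Refs.~\cite{ZW,GPPT} also remains to be examined.

\begin{thebibliography}{99}

\bibitem{Bennett} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters, Teleporting an unknown quantum state via dual classical and Einstein-Podolsky-Rosen channels, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Popescu} S. Popescu, Bell's inequalities versus teleportation: What is nonlocality?, Phys. Rev. Lett. \textbf{72}, 797 (1994).
\bibitem{HHH99} M. Horodecki, P. Horodecki, and R. Horodecki, General teleportation channel, singlet fraction, and quasidistillation, Phys. Rev. A \textbf{60}, 1888 (1999).
\bibitem{Roa} L. Roa, R. G\'omez, A. Mu\~noz, and G. Rai, Entanglement thresholds for displaying the quantum nature of teleportation, arXiv:1508.01417 (2015).
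\bibitem{VV} F. Verstraete and H. Verschelde, Optimal teleportation with a mixed state of two qubits, Phys. Rev. Lett. \textbf{90}, 097901 (2003).
\bibitem{Rozpedek} F. Rozp\c{e}dek, T. Schiet, L. P. Thinh, D. Elkouss, A. C. Doherty, and S. Wehner, Optimizing practical entanglement distillation, Phys. Rev. A \textbf{97}, 062333 (2018).
\bibitem{Li} J.-Y. Li, X.-X. Fang, T. Zhang, G. N. M. Tabia, H. Lu, and Y.-C. Liang, Activating hidden teleportation power: Theory and experiment, arXiv:2008.01689 (2020).
\bibitem{Tabia} G. N. M. Tabia, K.-S. Chen, and M.-H. Hsieh, Two-copy distillability of one-copy-undistillable negative-partial-transpose states in every dimension, arXiv:2608.08836 (2026), Appendix B.
\bibitem{CL} E. Chitambar and F. Leditzky, On the duality of teleportation and dense coding, arXiv:2302.14798 (2023).
\bibitem{NotAll} Not all bipartite entangled states are useful for classical communication, arXiv:2612.34520 (2026).
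\bibitem{ZW} C. Zhu and X. Wang, Quantum incapacity from observable shadows, arXiv:2607.24693 (2026).
\bibitem{GPPT} A generalized PPT criterion for zero quantum capacity, arXiv:2612.32229 (2026).
\bibitem{HH99} M. Horodecki and P. Horodecki, Reduction criterion of separability and limits for a class of distillation protocols, Phys. Rev. A \textbf{59}, 4206 (1999).
\bibitem{HHH97} M. Horodecki, P. Horodecki, and R. Horodecki, Inseparable two spin-1/2 density matrices can be distilled to a singlet form, Phys. Rev. Lett. \textbf{78}, 574 (1997).
\bibitem{PPT} A. Peres, Separability criterion for density matrices, Phys. Rev. Lett. \textbf{77}, 1413 (1996);
M. Horodecki, P. Horodecki, and R. Horodecki, Separability of mixed states: necessary and sufficient conditions, Phys. Lett. A \textbf{223}, 1 (1996).
\bibitem{BDS} C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Capacities of quantum erasure channels, Phys. Rev. Lett. \textbf{78}, 3217 (1997).
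\bibitem{OS} K. Osterwalder and R. Schrader, Axioms for Euclidean Green's functions, Commun. Math. Phys. \textbf{31}, 83 (1973).
\bibitem{DPS} A. C. Doherty, P. A. Parrilo, and F. M. Spedalieri, Complete family of separability criteria, Phys. Rev. A \textbf{69}, 022308 (2004).
\bibitem{TG} G. T\'oth and O. G\"uhne, Entanglement and permutational symmetry, Phys. Rev. Lett. \textbf{102}, 170503 (2009).
\bibitem{KKR} A. Kay, D. Kaszlikowski, and R. Ramanathan, Optimal cloning and singlet monogamy, Phys. Rev. Lett. \textbf{103}, 050501 (2009).
\bibitem{STV} A. Sanpera, R. Tarrach, and G. Vidal, Local description of quantum inseparability, Phys. Rev. A \textbf{58}, 826 (1998).
\bibitem{LS} M. Lewenstein and A. Sanpera, Separability and entanglement of composite quantum systems, Phys. Rev. Lett. \textbf{80}, 2261 (1998).
\bibitem{NPT} D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, Evidence for bound entangled states with negative partial transpose, Phys. Rev. A \textbf{61}, 062312 (2000);
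W. D\"ur, J. I. Cirac, M. Lewenstein, and D. Bru\ss, Distillability and partial transposition in bipartite systems, Phys. Rev. A \textbf{61}, 062313 (2000).
\bibitem{normal} A. Kent, N. Linden, and S. Massar, Optimal entanglement enhancement for mixed states, Phys. Rev. Lett. \textbf{83}, 2656 (1999);
F. Verstraete, J. Dehaene, and B. De Moor, Local filtering operations on two qubits, Phys. Rev. A \textbf{64}, 010101(R) (2001);
J. M. Leinaas, J. Myrheim, and E. Ovrum, Geometrical aspects of entanglement, Phys. Rev. A \textbf{74}, 012313 (2006).
\bibitem{Wootters} W. K. Wootters, Entanglement of formation of an arbitrary state of two qubits, Phys. Rev. Lett. \textbf{80}, 2245 (1998).

\end{thebibliography}

\end{document}
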